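\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\FinSet}{\mathrm{FinSet}}
\newcommand{\QM}{Q\mathrm{Mat}}
\newcommand{\QF}{Q\mathrm{FinSet}}
\newcommand{\Qt}{\widetilde{Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{$K$-theory of Matroids via Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

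\begin{abstract}
Using truncations of matroids and an infinite cyclic covering of the $Q$-construction, we give a short proof of Wittich's theorem $K_1(\Mat_*) \cong \Z/2\Z$, which also yields $K_n(\Mat_*) \cong \pi_n(\mathbb{S})$ for every $n \geq 1$, as he conjectured.
\end{abstract}
\maketitle

{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction}

A matroid is a finite set in which certain subsets are declared independent, following the rules obeyed by vectors in a vector space. A subset $A$ cuts a matroid $M$ into two smaller ones, the restriction $M|A$ and the contraction $M/A$, which behave like a subspace and the corresponding quotient.

\medskip

Algebraic $K$-theory turns such a way of cutting objects into a homotopy type. Dyckerhoff and Kapranov \cite{DK} provide a suitable non-additive setting, that of proto-exact categories. Eppolito, Jun and Szczesny \cite{EJS} proved that the category $\Mat_*$ of pointed matroids fits into it and so defined the groups $K_n(\Mat_*)$. (The $K$-theories attached to matroids in \cite{CDT} and \cite{HW} are different constructions.)

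\medskip

By \cite{EJS}, the group $K_0(\Mat_*)$ is free abelian of rank two, and $K_n(\Mat_*)$ contains the stable stem $\pi_n(\mathbb{S})$. Responding to a question of Jun, Sistko and Wright \cite[Remark 5.6]{JSW}, Wittich \cite[Theorem 4.15]{Wit} showed that $K_1(\Mat_*)$ contains nothing else. His proof determines two terms of the geometric realization spectral sequence by generators and relations, and then passes from homology to homotopy with the Serre spectral sequence. We give a direct proof of his theorem, which works in all positive degrees at once.

\begin{theorem*}[Theorem \ref{main}]
For every $n \geq 1$, the forgetful functor induces an isomorphism $K_n(\Mat_*) \cong K_n(\FinSet_*) \cong \pi_n(\mathbb{S})$. In particular, $K_1(\Mat_*) \cong \pi_1(\mathbb{S}) \cong \Z/2\Z$.
\end{theorem*}

The proof has two steps. First, we allow rank functions to be shifted by an integer constant. This produces a covering of the delooped $K$-theory space, so it does not affect $K_n$ for $n \geq 1$. Second, if a shifted rank function $h$ takes values in $[-N,N]$, we adjoin a set $T$ of $2N$ new elements and extend $h$ by
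\[
A \sqcup J \longmapsto \min\bigl(h(A) + |J|,\, N\bigr), \qquad J \subset T.
\]
Deleting $T$ gives back $h$, whereas contracting $T$ gives the constant function $N$, which remembers only the ground set. This is a homotopy from matroids to finite sets.

The idea of changing the rank by means of auxiliary elements until only a set remains is due to Wittich, who applies free coextensions to one automorphism at a time \cite[proof of Theorem 4.5]{Wit}. We use the dual operation, and the new point is that it becomes a functor on the covering. No result of \cite{Wit} is needed, and no homology group is computed. The inputs from $K$-theory are the comparison of the $S_\bullet$- and $Q$-constructions and the Barratt--Priddy--Quillen theorem. Both also enter the argument of \cite{Wit}, the latter through \cite{EJS}. Together with the known value of $K_0$, the theorem settles Conjecture 4.16 of \cite{Wit}:

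\begin{cor*}[Corollary \ref{spectrum}]
Rank and underlying pointed set define an equivalence of spectra $\operatorname{K}(\Mat_*) \simeq \mathrm{H}\Z \vee \mathbb{S}$.
\end{cor*}

Sections 2 and 3 contain standard material on matroids and on $K$-theory, respectively. The new argument is in Section 4.

\section{Matroids and their Minors}

We fix the little matroid theory that we need; see \cite{Ox} for background.

\begin{de}
A matroid $M$ consists of a finite set $E(M)$ and a non-empty family of subsets, called independent. The family is closed under taking subsets, and if $I$ and $I'$ are independent with $|I| < |I'|$, then $I \cup \{e\}$ is independent for some $e \in I' \setminus I$.
\end{de}

The rank function $\rk_M$ sends $A \subset E(M)$ to the largest size of an independent subset of $A$. It determines $M$. For $C \subset D \subset E(M)$, the minor $M[C,D] = (M|D)/C$ is the matroid on $D \setminus C$ with rank function
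\[
A \longmapsto \rk_M(A \cup C) - \rk_M(C).
\]
The only other construction we use is the truncation of a direct sum with a free matroid.

\begin{lem}\label{truncation}
Let $M$ be a matroid, $T$ a finite set and $k \geq 0$ an integer. Then
\[
A \sqcup J \longmapsto \min\bigl(\rk_M(A) + |J|,\, k\bigr), \qquad A \subset E(M),\ J \subset T,
\]
is the rank function of a matroid on $E(M) \sqcup T$.
\end{lem}

\begin{proof}
Declare $I \sqcup J$ independent if $I$ is independent in $M$ and $|I| + |J| \leq k$. This family contains $\emptyset$ and is closed under taking subsets. If a member $I \sqcup J$ has fewer elements than a member $I' \sqcup J'$, then $|I| < |I'|$ or $|J| < |J'|$, and in either case some element of the second can be added to the first. So we have a matroid, and its rank function is the displayed one.
\end{proof}

A pointed matroid is a matroid with a chosen element $*$ of rank zero. It is thus of the form $M_+$, obtained by adjoining such an element to a matroid $M$. The morphisms of $\Mat_*$ are the pointed maps under which preimages of flats are flats, where a flat is a subset whose rank grows whenever a new element is added. The isomorphisms $M_+ \to M'_+$ are just the isomorphisms of matroids $M \to M'$.

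\section{Two Models for the K-theory Space}

By \cite[Theorem A]{EJS}, the category $\Mat_*$ is proto-exact. Up to isomorphism, its admissible monomorphisms are the inclusions $(M|A)_+ \hookrightarrow M_+$, and its admissible epimorphisms are the maps $M_+ \twoheadrightarrow (M/A)_+$ which collapse $A$ to the base point. The same maps of underlying sets make the category $\FinSet_*$ of finite pointed sets proto-exact.

For a proto-exact category $\mathcal{C}$, let $S_n(\mathcal{C})$ be the groupoid of diagrams $(X_{ij})_{0 \leq i \leq j \leq n}$ with $X_{ii} = 0$, admissible monomorphisms $X_{ij} \hookrightarrow X_{i,j+1}$, admissible epimorphisms $X_{ij} \twoheadrightarrow X_{i+1,j}$ and bicartesian squares. As in \cite{DK,EJS,Wit}, we set
\[
K_n(\mathcal{C}) = \pi_{n+1} |BS_\bullet(\mathcal{C})|,
\]
where $B$ denotes the classifying space. It is more convenient to work with Quillen's $Q$-construction \cite{Qu}, which for our two categories reads as follows.

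\begin{de}
The objects of $\QF$ are the finite sets. A morphism $E \to E'$ is a pair $(f,C)$ of an injection $f \colon E \to E'$ and a subset $C \subset E' \setminus f(E)$, and composition is given by
\[
(g,D) \circ (f,C) = (gf,\, g(C) \cup D).
\]
The objects of $\QM$ are the matroids. A morphism $M \to M'$ is a morphism $(f,C) \colon E(M) \to E(M')$ of $\QF$ such that
\begin{equation}\label{minor}
\rk_M(A) = \rk_{M'}(f(A) \cup C) - \rk_{M'}(C) \qquad \text{for all } A \subset E(M).
\end{equation}
\end{de}

Condition \eqref{minor} says that $f$ identifies $M$ with the minor $M'[C, C \cup \im f]$. That the two constructions agree is due to Waldhausen \cite[Section 1.9]{Wa} for exact categories; for proto-exact ones, see \cite[Theorem 3.5.3]{He}. For completeness, we spell out Waldhausen's argument in the case at hand.

\begin{prop}\label{comparison}
There are weak equivalences $|BS_\bullet(\Mat_*)| \simeq B\QM$ and $|BS_\bullet(\FinSet_*)| \simeq B\QF$, compatible with the forgetful functors.
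\end{prop}

\begin{proof}
Let $\mathcal{F}_n$ be the groupoid of matroids $M$ with a flag $\emptyset = A_0 \subset \dots \subset A_n = E(M)$. These form a simplicial groupoid, in which $\theta \colon [m] \to [n]$ acts by passing to $M[A_{\theta(0)},A_{\theta(m)}]$ with the flag $(A_{\theta(i)} \setminus A_{\theta(0)})_i$. Setting $X_{ij} = M[A_i,A_j]_+$ defines a simplicial map $\mathcal{F}_\bullet \to S_\bullet(\Mat_*)$. It is an equivalence in each degree, because taking the top row identifies $S_n$ up to equivalence with the groupoid of chains of admissible monomorphisms \cite[Lemma 2.4.9]{DK}.

The edgewise subdivision $[n] \mapsto \mathcal{F}_{2n+1}$ has the same realization as $\mathcal{F}_\bullet$ by \cite[Appendix 1]{Se73}. It maps to the simplicial groupoid $\mathcal{G}_\bullet$, where $\mathcal{G}_n$ consists of the chains $M_0 \to \dots \to M_n$ in $\QM$ and their isomorphisms: a flag is sent to the chain of nested minors $M_i = M[A_{n-i},A_{n+1+i}]$. This is again an equivalence in each degree. An inverse sends a chain with composites $(f_i,C_i) \colon M_i \to M_n$ to the matroid $M_n$ with the flag
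\[
C_n \subset \dots \subset C_0 \subset C_0 \cup \im f_0 \subset \dots \subset C_n \cup \im f_n.
\]
Finally, for fixed $k$, the $k$-simplices of the nerves of the $\mathcal{G}_n$ form the nerve of the category of strings of $k$ composable isomorphisms in $\QM$. The inclusion of $\QM$ into this category as the strings of identities is an equivalence, so $B\QM \to |B\mathcal{G}_\bullet|$ is a weak equivalence. Each step applies equally to finite sets and commutes with passing to ground sets.
\end{proof}

A flag in a finite set is the same as an ordered decomposition into disjoint subsets. Hence $|BS_\bullet(\FinSet_*)|$ is Segal's delooping of the groupoid of finite sets under disjoint union, and the following classical result applies; see \cite[Proposition 3.5]{Se74}, and \cite[Theorem 1.1]{EJS} for the groups in this notation.

\begin{thm}[Barratt--Priddy--Quillen]\label{BPQ}
The $K$-theory spectrum of $\FinSet_*$ is the sphere spectrum $\mathbb{S}$. Thus $K_n(\FinSet_*) \cong \pi_n(\mathbb{S})$ for all $n \geq 0$.
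\end{thm}

\section{Computing the K-groups by Truncation}

Truncation to a fixed rank does not commute with contraction, because of the term $\rk_{M'}(C)$ in \eqref{minor}. We remove this term by no longer requiring rank functions to vanish on the empty set.

\begin{de}
A height function on a finite set $E$ is a map $h$ from the subsets of $E$ to $\Z$ such that $h - h(\emptyset)$ is the rank function of a matroid. Let $\Qt$ be the category whose objects are the pairs $(E,h)$ of this kind, and whose morphisms $(E,h) \to (E',h')$ are the morphisms $(f,C) \colon E \to E'$ of $\QF$ such that
\begin{equation}\label{height}
h(A) = h'(f(A) \cup C) \qquad \text{for all } A \subset E.
\end{equation}
\end{de}

\begin{lem}\label{covering}
Sending $(E,h)$ to the matroid with rank function $h - h(\emptyset)$ defines a functor $p \colon \Qt \to \QM$, and $Bp$ is a covering map.
\end{lem}

\begin{proof}
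Condition \eqref{height} holds if and only if the underlying matroids satisfy \eqref{minor} and $h(\emptyset) = h'(C)$. So $p$ is a functor, and a morphism of $\QM$ has exactly one lift for each lift of its target. Consequently, a chain $M_0 \to \dots \to M_n$ has exactly one lift for each lift of $M_n$. The group $\Z$ acts on $\Qt$ by adding constants to height functions, and it permutes the lifts of $M_n$ freely and transitively. The nerve of $\QM$ is therefore the quotient of the nerve of $\Qt$ by a free action of $\Z$, and such a quotient map realizes to a covering.
\end{proof}

It remains to identify the total space. Recall that a natural transformation between two functors gives a homotopy between the induced maps of classifying spaces \cite[\S 1, Proposition 2]{Qu}.

\begin{prop}\label{key}
The functor $u \colon \Qt \to \QF$, $(E,h) \mapsto E$, induces a weak equivalence of classifying spaces.
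\end{prop}

\begin{proof}
For $N \geq 0$, let $\Qt_N \subset \Qt$ be the full subcategory of height functions with values in $[-N,N]$. The space $B\Qt$ is the increasing union of the subcomplexes $B\Qt_N$, so its homotopy groups are the colimits of theirs. It thus suffices to show that each restriction $u_N \colon \Qt_N \to \QF$ induces a homotopy equivalence. Equipping a finite set with the constant height function $N$ defines a functor $s \colon \QF \to \Qt_N$ with $u_N s = \id$. We will connect $s u_N$ to the identity by two natural transformations.

Fix a set $T$ with $2N$ elements. For $(E,h)$ in $\Qt_N$, put
\[
\Phi(E,h) = (E \sqcup T, H), \qquad H(A \sqcup J) = \min\bigl(h(A) + |J|,\, N\bigr).
\]
By Lemma \ref{truncation} with $k = N - h(\emptyset)$, the map $H$ is a height function, and its values lie in $[-N,N]$. If $(f,C) \colon (E,h) \to (E',h')$ is a morphism, then \eqref{height} gives
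\[
H(A \sqcup J) = \min\bigl(h'(f(A) \cup C) + |J|,\, N\bigr) = H'\bigl((f(A) \cup C) \sqcup J\bigr).
\]
Hence $\Phi(f,C) = (f \sqcup \id_T, C)$ makes $\Phi$ a functor $\Qt_N \to \Qt_N$.

Since $-N \leq h(A) \leq N$ and $|T| = 2N$, we have
\[
H(A \sqcup \emptyset) = h(A) \qquad \text{and} \qquad H(A \sqcup T) = N
\]
for all $A \subset E$. With $\iota_E \colon E \to E \sqcup T$ the inclusion, these equations say precisely that we have morphisms
\[
(E,h) \xrightarrow{\ (\iota_E,\,\emptyset)\ } \Phi(E,h) \xleftarrow{\ (\iota_E,\,T)\ } s(E).
\]
Both are natural, since for $J = \emptyset$ and for $J = T$ we have
\[
(f \sqcup \id_T, C) \circ (\iota_E, J) = (\iota_{E'} f,\, C \sqcup J) = (\iota_{E'}, J) \circ (f,C).
\]
Therefore $\id \simeq B\Phi \simeq Bs \circ Bu_N$, and $Bu_N$ is a homotopy equivalence.
\end{proof}

\begin{rem}
The matroid underlying $\Phi(E,h)$ is classical. It writes the map from a matroid to the rank zero matroid on the same set as an extension followed by a contraction, as in Higgs's factorization theorem \cite{Hi}. See \cite{BS} for minima of rank functions and their minors. A related device appears in \cite{BBZ}, where adjoining a single element contracts the rational chain complexes of matroids built from deletion alone or from contraction alone.
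\end{rem}

\begin{thm}\label{main}
For every $n \geq 1$, the forgetful functor induces an isomorphism $K_n(\Mat_*) \cong K_n(\FinSet_*) \cong \pi_n(\mathbb{S})$. In particular, $K_1(\Mat_*) \cong \pi_1(\mathbb{S}) \cong \Z/2\Z$.
\end{thm}

\begin{proof}
The functor $u$ is the composite of $p$ and the forgetful functor. Taking the empty set with height zero as base point, we get homomorphisms
\[
\pi_{n+1}(B\Qt) \longrightarrow \pi_{n+1}(B\QM) \longrightarrow \pi_{n+1}(B\QF).
\]
The first is an isomorphism by Lemma \ref{covering}, as $n + 1 \geq 2$, and the composite is one by Proposition \ref{key}. So the second is an isomorphism too. By Proposition \ref{comparison} it is the map $K_n(\Mat_*) \to K_n(\FinSet_*)$, whose target is $\pi_n(\mathbb{S})$ by Theorem \ref{BPQ}.
\end{proof}

We close with the statement for spectra. Direct sum makes $\Omega|BS_\bullet(\Mat_*)|$ the infinite loop space of a connective spectrum $\operatorname{K}(\Mat_*)$. The forgetful functor respects direct sums, and the map $(X_{ij}) \mapsto (\rk X_{i-1,i})_i$ from $S_\bullet(\Mat_*)$ to the nerve of $\Z$ turns them into sums. They thus induce maps from $\operatorname{K}(\Mat_*)$ to $\mathbb{S}$ and to $\mathrm{H}\Z$.

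\begin{cor}\label{spectrum}
The resulting map $\operatorname{K}(\Mat_*) \to \mathrm{H}\Z \times \mathbb{S} \simeq \mathrm{H}\Z \vee \mathbb{S}$ is an equivalence of spectra.
\end{cor}

\begin{proof}
Both sides are connective, and the map is an isomorphism on $\pi_n$ for $n \geq 1$ by Theorem \ref{main}. On $\pi_0$ it sends $[M_+]$ to $(\rk M, |E(M)|)$. Up to an automorphism of $\Z^2$, this is the map $[M_+] \mapsto (\rk M, |E(M)| - \rk M)$, which is an isomorphism $K_0(\Mat_*) \to \Z^2$ by \cite[Theorem 6.3]{EJS}.
\end{proof}

\begin{thebibliography}{CDT26}

\bibitem[BBZ26]{BBZ}
J.~Bruce, J.~Bucciarelli and B.~Zacovic,
\emph{Explorations of matroid complexes},
arXiv:2605.24695 (2026).

\bibitem[BS11]{BS}
J.~E.~Bonin and W.~R.~Schmitt,
\emph{Splicing matroids},
European J. Combin. \textbf{32} (2011), 722--744.

\bibitem[CDT26]{CDT}
L.~Caputi and S.~Di Trani,
\emph{On the K-theory of matroids with Tutte coverings},
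arXiv:2603.18288 (2026).

\bibitem[DK19]{DK}
T.~Dyckerhoff and M.~Kapranov,
\emph{Higher Segal spaces},
Lecture Notes in Math. 2244, Springer, 2019.

\bibitem[EJS20]{EJS}
C.~Eppolito, J.~Jun and M.~Szczesny,
\emph{Proto-exact categories of matroids, Hall algebras, and K-theory},
Math. Z. \textbf{296} (2020), 147--167.

\bibitem[Hek17]{He}
J.~Hekking,
\emph{Segal objects in homotopical categories \& K-theory of proto-exact categories},
Master's thesis, Universiteit Leiden, 2017.

\bibitem[Hig68]{Hi}
D.~A.~Higgs,
\emph{Strong maps of geometries},
J. Combin. Theory \textbf{5} (1968), 185--191.

\bibitem[HW26]{HW}
C.~Haesemeyer and C.~A.~Weibel,
\emph{K-theory of matroids and monoid schemes},
arXiv:2609.19497 (2026).

\bibitem[JSW25]{JSW}
J.~Jun, A.~Sistko and C.~Wright,
\emph{Proto-exact categories of matroids over idylls and tropical toric reflexive sheaves},
arXiv:2509.08144 (2025).

\bibitem[Oxl11]{Ox}
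J.~Oxley,
\emph{Matroid theory},
second edition, Oxford University Press, 2011.

\bibitem[Qui73]{Qu}
D.~Quillen,
\emph{Higher algebraic K-theory: I},
Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Seg73]{Se73}
G.~Segal,
\emph{Configuration-spaces and iterated loop-spaces},
Invent. Math. \textbf{21} (1973), 213--221.

\bibitem[Seg74]{Se74}
G.~Segal,
\emph{Categories and cohomology theories},
Topology \textbf{13} (1974), 293--312.

\bibitem[Wal85]{Wa}
F.~Waldhausen,
\emph{Algebraic K-theory of spaces},
Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\bibitem[Wit26]{Wit}
T.~Wittich,
\emph{$K_1$ of matroids},
arXiv:2610.15551 (2026).

\end{thebibliography}

\end{document}
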